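\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rms}[1]{\left\|#1\right\|_*}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Robust Distributed Source Coding at High Resolution:\\ Rate Region and Correlation Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study robust distributed source coding when the side distortion $d_s$ and the ratio $d_c/d_s$ of central to side distortion tend to $0$. For any number of sources within mean squared distance $o(d_s)$ of a continuous random variable, we prove that each supporting hyperplane of the rate region is asymptotically that of multiterminal source coding, shifted by an explicit amount. For two Gaussian sources we treat all correlation coefficients $\rho\in[0,1]$. The sum-rate limit of multiple description coding is attained if and only if $1-\rho=o(d_c)$. The Chen--Berger scheme with Gaussian codes exceeds the optimal sum-rate by $g(t)+o(1)$, where $t=2(1-\rho)/d_s$ and $g$ is given by a variational formula. This function equals $0.5$ bits at $t=0$, is smaller elsewhere, and has exact order $(1+t)^{-2}$. The loss of $0.5$ bits is due to the Gaussian codes alone, since scalar non-Gaussian test channels remove it.
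\end{abstract}

\section{Introduction}

Distributed source coding deals with the compression of correlated sources by encoders that cannot communicate. Slepian and Wolf \cite{SW} solved the lossless problem. Its lossy counterpart is the multiterminal (MT) source coding problem of Berger \cite{Berger} and Tung \cite{Tung}. For two Gaussian sources under squared error, its rate region was found by Oohama \cite{Oohama} and Wagner {\it et al.} \cite{WTV}.

A code designed for joint decoding may be useless once a message is lost. Ishwar {\it et al.} \cite{Ishwar} and Chen and Berger \cite{CB} therefore added side decoders, each receiving one message. This leads to robust distributed source coding (RDSC). For identical sources RDSC becomes multiple description coding (MDC), whose quadratic Gaussian version was solved by Ozarow \cite{Ozarow} for two descriptions. For more descriptions with individual and central decoders, Wang and Viswanath \cite{WV} found the sum-rate and Chen \cite{Chen09} the rate region. Zamir \cite{Zamir} treated two descriptions of a non-Gaussian source at high resolution.

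The work closest to ours is that of Elzouki, Dumitrescu and Chen \cite{EDC}. They built a lattice scheme for two sources and analyzed it for side distortion $d_s\to0$ and central distortion $d_c=o(d_s)$. It approaches the MDC sum-rate when the sources differ by $o(\sqrt{d_c})$ outside an event of probability $o(d_c/d_s)$. In terms of the correlation coefficient, their sufficient condition is $1-\rho=o(d_c^2/d_s)$. They also showed that the Chen--Berger scheme with Gaussian codes loses $0.5$ bits for identical sources, and left open whether the codes or the scheme are responsible. No converse for distinct sources is given there. A later scheme for three sources \cite{DEC} comes within $0.069$ bits per description of the MDC limit when the sources are identical and Gaussian.

We work in the same regime and prove matching direct and converse results. First, for any number of sources with mean squared differences $o(d_s)$, we determine the exact rate cost of the side decoders in every direction of the rate region. Here the differences may be much larger than $d_c$. Second, for two Gaussian sources we characterize the sum-rate uniformly in $\rho$ and locate two thresholds. The MDC limit is attained exactly when $1-\rho=o(d_c)$, whereas the gain of $0.5$ bits over Gaussian codes persists exactly when $1-\rho=o(d_s)$. When $1-\rho$ is comparable to $d_s$, our characterization is variational, and we evaluate the gain up to a constant factor. Third, we answer the question of \cite{EDC}: the single-letter Chen--Berger bound does reach the MDC limit.

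Our scheme applies quantizers of fixed length to nearly equal inputs. This idea is due to Shirani and Pradhan \cite{SP} and was used for RDSC by Padakandla \cite{Pad} and in \cite{EDC}. The quantizers are periodic, as in \cite{VSS}, and are obtained by successive covering, as in \cite{EGC,CTBH}. Our converse reduces the problem to a limiting form of the bound in \cite{Chen09}. Perturbations of Gaussian laws were used to disprove Gaussian optimality in other problems by Abbe and Zheng \cite{AZ} and Liu \cite{Liu}.

The problem is stated in Section \ref{sec:form}, and the random coding scheme is recalled in Section \ref{sec:rc}. Section \ref{sec:def} collects definitions and notations. The results are in Section \ref{sec:main} and the proposed scheme is in Section \ref{sec:scheme}. Section \ref{sec:concl} contains closing remarks. The proofs are given in the appendices.

\section{Problem Formulation}
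\label{sec:form}

Logarithms are natural, so $0.5$ bits equal $\frac12\ln2$. We write $[k]=\{1,\dots,k\}$, $M_{[k]}=(M_1,\dots,M_k)$, and, for $v>0$ and a random vector $Y\in\mathbb{R}^n$,
\[
\phi(v)\triangleq\tfrac12\ln(2\pi ev),\qquad \rms{Y}\triangleq\left(\tfrac1n\E\|Y\|^2\right)^{1/2}.
\]

Consider $L\ge2$ square-integrable real sources $X_1,\dots,X_L$, which are jointly i.i.d.\ over time. Encoder $i$ maps $X_i^n$ to a message $M_i$. Side decoder $i$ computes $\hat X_{s,i}^n$ from $M_i$. The central decoder computes $\hat X_{c,1}^n,\dots,\hat X_{c,L}^n$ from $M_{[L]}$. Given positive distortions $d_{s,i},d_{c,i}$, the rates $(R_1,\dots,R_L)$ are achievable if, for every $\epsilon>0$ and all large $n$, there is a code in which $M_i$ takes at most $e^{n(R_i+\epsilon)}$ values and
\[
\|X_i^n-\hat X_{s,i}^n\|_*^2\le d_{s,i}+\epsilon,\qquad \|X_i^n-\hat X_{c,i}^n\|_*^2\le d_{c,i}+\epsilon,\qquad i\in[L].
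\]
The rate region is closed, convex and upward closed. It is therefore determined by
\[
S(\mu)\triangleq\inf\Big\{\sum_i\mu_iR_i:(R_1,\dots,R_L)\text{ is achievable}\Big\},\qquad \mu\in[0,1]^L.
\]
Since the encoders can be relabeled, we always assume $\mu_1\ge\dots\ge\mu_L$. We put $\mu_{L+1}=0$ and $\bar\mu=\mu_1+\dots+\mu_{L-1}$. Let $S_{MT}(\mu)$ be the same infimum without the side constraints. Both functions are finite and, by time sharing, convex in the distortions. Hence they are continuous in the distortions. The minimum sum-rates are $R=S(\mathbf 1)$ and $R_{MT}=S_{MT}(\mathbf 1)$.

Fix $L$, a vector $\mathbf a\in(0,\infty)^L$, and a random variable $X$ with finite variance and finite differential entropy $h(X)$. The sources are jointly distributed with $X$, and the joint law may vary with the distortions. Let
\[
d_{s,i}=a_id_s,\qquad d_c\triangleq\max_id_{c,i},\qquad \sigma^2\triangleq\max_i\E(X_i-X)^2 .
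\]
The asymptotic regime of interest is
\begin{equation}
\label{regime}
d_s\to0,\qquad d_c/d_s\to0 .
\end{equation}
We denote by $S_{MD}(\mu)$ and $R_{MD}$ the values of $S(\mu)$ and $R$ when $X_1=\dots=X_L=X$.

In the {\it Gaussian setting}, $L=2$, the sources are jointly Gaussian with zero means, unit variances and correlation coefficient $\rho\in[0,1]$, and $d_{s,i}=d_s$, $d_{c,i}=d_c$. A negative correlation is handled by changing the sign of one source. Here we take $X=X_1$ and write
\[
t\triangleq\sigma^2/d_s=2(1-\rho)/d_s .
\]

\section{The Random-coding-based RDSC Scheme}
\label{sec:rc}

We need the sum-rate part of the Chen--Berger inner bound \cite{CB}, in the form of \cite[Theorem 1]{EDC} applied to blocks of $n$ samples.

\begin{theorem}[\cite{CB,EDC}]
\label{th:cb}
Let $L=2$ and let $W_1\leftrightarrow U_1\leftrightarrow X_1^n\leftrightarrow X_2^n\leftrightarrow U_2\leftrightarrow W_2$ be a Markov chain. Suppose that $X_i^n$ can be estimated with distortion at most $d_{s,i}$ from $W_i$, and at most $d_{c,i}$ from $(U_1,U_2)$, for $i=1,2$. Then
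\begin{align}
nR&\le I(X_1^n;W_1)+I(X_2^n;W_2)+I(X_1^n,X_2^n;U_1,U_2|W_1,W_2)\nonumber\\
&=I(X_1^n,X_2^n;U_1,U_2)+I(W_1;W_2).\label{cb}
\end{align}
\end{theorem}

The equality follows from $I(X_1^n,X_2^n;W_1,W_2)=I(X_1^n;W_1)+I(X_2^n;W_2)-I(W_1;W_2)$. Let $R_{CB}$ be the infimum of (\ref{cb}) for $n=1$. Let $R_{RC}$ be the infimum over {\it Gaussian codes}, for which $U_i=X_i+Z_i$ and $W_i=U_i+Z_i'$ with independent Gaussian noises, and the estimates are linear. Thus $R\le R_{CB}\le R_{RC}$.

In the Gaussian setting with $4d_c\le d_s<1$, \cite[Theorem 1]{WTV} gives
\begin{equation}
\label{wtv}
R_{MT}=\frac12\ln\frac{1-\rho^2+\sqrt{(1-\rho^2)^2+4\rho^2d_c^2}}{2d_c^2},
\end{equation}
the cases $\rho=0,1$ being classical. This value equals $I(X_1,X_2;U_1,U_2)$ when $Z_1,Z_2$ have the common variance $z$ that yields central distortion $d_c$. The source covariance has an eigenvalue $1+\rho\ge1$, so $d_c\ge z/(2+2z)$ and $z\le4d_c$. The side constraint allows $Z_i+Z_i'$ a variance of at most $d_s/(1-d_s)$, which exceeds $z$. The two terms of (\ref{cb}) can therefore be minimized simultaneously over Gaussian codes, and
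\begin{equation}
\label{rrc}
R_{RC}=R_{MT}-\tfrac12\ln\left(1-\rho^2(1-d_s)^2\right).
\end{equation}
If $t$ stays bounded under (\ref{regime}), this is $R_{MT}-\frac12\ln((t+2)d_s)+o(1)$.

\section{Quantization-related Definitions and Notations}
\label{sec:def}

A {\it $q$-periodic quantizer} with codebook $\mathcal C\subseteq\{0,\dots,q-1\}^m$ is a map $Q:\mathbb Z^m\to\mathcal C+q\mathbb Z^m$ such that $Q(c)-c$ lies in $[-q/2,q/2]^m$ and depends only on $c\bmod q$. The floor function acts on vectors coordinatewise.

The next lemma lists the only properties of $X$ that we use. Part (c) is well known (cf.\ \cite{LZ}).

\begin{lemma}
\label{lem:basic}
Let $\Delta\to0$.
\begin{itemize}
\item[(a)] For fixed $q>0$, the law of $X/\Delta\bmod q$ converges weakly to the uniform law.
\item[(b)] Let $n$ and $Y^n$ vary arbitrarily subject to $\rms{Y^n-X^n}=o(\Delta)$, and let $K^n=\lfloor Y^n/\Delta\rfloor-\lfloor X^n/\Delta\rfloor$. Then $\frac1n\sum_j\mathbb P[K_j\ne0]\to0$ and $\frac1nH(K^n)\to0$.
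\item[(c)] If $\E(Y-X)^2\to0$, then $\limsup h(Y)\le h(X)$.
\end{itemize}
\end{lemma}

Let $\mathcal D(\mathbf a)$ be the set of vectors $D$ with $a_1=D_1>D_2>\dots>D_L=0$ and $D_k<a_k$ for $k\ge2$. One may think of $D_k$ as the normalized distortion obtained from the first $k$ side descriptions. Put $u_k=\sqrt{D_{k-1}-D_k}$ and $v_k=\sqrt{a_k-D_k}$ for $k\ge2$, and
\[
\psi_k(D)\triangleq\phi(D_k)+\sum_{j=2}^k\phi\left((u_j+v_j)^2\right)\quad(k<L),\qquad
\psi_L(D)\triangleq\sum_{j=2}^L\phi\left((u_j+v_j)^2\right).
\]
These functions are concave in $D$. Finally, define
\begin{equation}
\label{Psi}
\Psi_\mu(\mathbf a)\triangleq\sup_{D\in\mathcal D(\mathbf a)}\sum_{k=1}^L(\mu_k-\mu_{k+1})\psi_k(D).
\end{equation}
Note that $\Psi_\mu(c\mathbf a)=\Psi_\mu(\mathbf a)+\frac{\bar\mu}2\ln c$ for $c>0$.

\section{Main Results}
\label{sec:main}

Our first result gives the cost of the side decoders for the whole rate region. It assumes no relation between $\sigma^2$ and $d_c$.

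\begin{theorem}
\label{th:main}
If (\ref{regime}) holds and $\sigma^2/d_s\to0$, then
\begin{equation}
\label{main}
S(\mu)=S_{MT}(\mu)+\bar\mu\,h(X)-\Psi_\mu(d_s\mathbf a)+o(1),
\end{equation}
uniformly in $\mu$. In particular, for $L=2$,
\begin{equation}
\label{main2}
S(\mu)=S_{MT}(\mu)+\mu_1h(X)-(\mu_1-\mu_2)\phi(d_{s,1})-\mu_2\phi\left(\big(\sqrt{d_{s,1}}+\sqrt{d_{s,2}}\big)^2\right)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
For general sources the theorem reduces RDSC to the MT problem. For two jointly Gaussian sources $S_{MT}$ is known \cite{Oohama,WTV}, so (\ref{main2}) gives the entire asymptotic rate region. The next corollary contains another explicit case.
\end{remark}

\begin{coro}
\label{cor:md}
Assume the hypotheses of Theorem \ref{th:main}. If $d_{s,i}=d_s$ for all $i$, then
\begin{equation}
\label{sumL}
R=R_{MT}+(L-1)\left[h(X)-\phi\left(\frac{Ld_s}{L-1}\right)\right]-\frac12\ln L+o(1).
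\end{equation}
For any $\mathbf a$, if $d_{c,i}=d_c$ for all $i$ and $\sigma^2/d_c\to0$, then, uniformly in $\mu$,
\begin{equation}
\label{mdlimit}
S_{MT}(\mu)=\mu_L\left[h(X)-\phi(d_c)\right]+o(1),\qquad S(\mu)=S_{MD}(\mu)+o(1).
\end{equation}
\end{coro}

Thus the moment condition $\sigma^2=o(d_c^2/d_s)$ of \cite{EDC} can be replaced by $\sigma^2=o(d_c)$. The conclusion then holds for the whole region and every $L$, with no continuity assumption on the density. In particular, the gap left in \cite{DEC} is not inherent to nearly identical sources.

We next remove the assumption $\sigma^2/d_s\to0$ in the Gaussian setting. Let $Y_1=Y_0+Z/2$ and $Y_2=Y_0-Z/2$, where $Y_0\sim\mathcal N(0,A)$ and $Z\sim\mathcal N(0,\nu)$ are independent. Define
\[
\Gamma(A,\nu,d)\triangleq\inf\left\{\tfrac1nI(W_1;W_2):\ n\ge1,\ W_1\leftrightarrow Y_1^n\leftrightarrow Y_2^n\leftrightarrow W_2,\ \rms{W_i-Y_i^n}^2\le d,\ i=1,2\right\}.
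\]

\begin{theorem}
\label{th:gauss}
The limit
\begin{equation}
\label{gdef}
g(t)\triangleq\lim_{A\to\infty}\left[\frac12\ln\frac A{t+2}-\Gamma(A,t,1)\right]
\end{equation}
exists and is continuous on $[0,\infty)$, with $g(0)=\frac12\ln2$. There is an absolute constant $c>0$ such that, for all $t>0$,
\begin{equation}
\label{gbounds}
\frac c{(1+t)^2}\le g(t)\le\frac12\ln\left(1+\min\left\{\frac2{t+2},\frac1{t(t+2)}\right\}\right).
\end{equation}
In the Gaussian setting, under (\ref{regime}) and uniformly in $\rho\in[0,1]$,
\begin{equation}
\label{allrho}
R=R_{RC}-g\left(\frac{2(1-\rho)}{d_s}\right)+o(1),
\end{equation}
where $R_{RC}$ is given by (\ref{wtv}) and (\ref{rrc}).
\end{theorem}

\begin{coro}
\label{cor:thr}
Consider the Gaussian setting under (\ref{regime}). If $(1-\rho)/d_s\to0$, then
\begin{equation}
\label{arsinh}
R=\frac12\ln\frac1{4d_sd_c}+\frac12\arsinh\frac{1-\rho}{d_c}+o(1).
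\end{equation}
Moreover, for arbitrarily varying $\rho$,
\begin{align*}
R-R_{MD}\to0&\iff(1-\rho)/d_c\to0,\\
R_{RC}-R\to\tfrac12\ln2&\iff(1-\rho)/d_s\to0,\\
R_{RC}-R\to0&\iff(1-\rho)/d_s\to\infty .
\end{align*}
\end{coro}

The last result shows that the Markov chain in Theorem \ref{th:cb} does not cause the loss of $0.5$ bits, even for $n=1$.

\begin{theorem}
\label{th:single}
Let $L=2$, $d_{s,i}=d_s$ and $d_{c,i}=d_c$. Suppose that $X_1=X_2=X$, or that the Gaussian setting holds with $(1-\rho)/d_s\to0$. Then $R_{CB}-R\to0$ under (\ref{regime}).
\end{theorem}

In the test channels behind Theorem \ref{th:single}, both encoders evaluate the same rapidly oscillating periodic function at their inputs. One adds the value and the other subtracts it. Their errors are then almost opposite, as in Ozarow's solution, although the descriptions are conditionally independent given the sources.

\section{Detailed Operation of the Proposed Scheme}
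\label{sec:scheme}

The scheme that attains (\ref{main}) combines periodic quantizers with an arbitrary MT code.

\subsection{Preliminaries}

The quantizers are designed once, for a uniform source on a finite alphabet. They depend neither on $d_s$ nor on the law of the sources. Unlike the lattice labeling of \cite{EDC}, they are obtained by a random choice.

\begin{proposition}
\label{prop:quant}
Let $D\in\mathcal D(\mathbf a)$ and $\epsilon>0$. There are $\eta,b>0$, integers $q,m$, weights $\lambda_i\ge0$ with sum $1$, and $q$-periodic quantizers $Q_i$ on $\mathbb Z^m$ with codebooks $\mathcal C_i$, $i\in[L]$, such that the following hold. If $\bar C^m$ is uniform on $\{0,\dots,q-1\}^m$ and $F_i=\eta(Q_i(\bar C^m)-\bar C^m)$, then
\begin{equation}
\label{qdist}
\rms{F_i}+\eta<\sqrt{a_i},\qquad\Big\|\sum_i\lambda_iF_i\Big\|_*+\eta<\sqrt b .
\end{equation}
Furthermore, for $k\in[L]$,
\begin{equation}
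\label{qrate}
\frac1m\sum_{i\le k}\ln|\mathcal C_i|\le k\ln(q\eta)-\psi_k(D)-1_{\{k=L\}}\phi(b)+\epsilon .
\end{equation}
\end{proposition}

\subsection{Operation of the Scheme}

Fix these quantizers and let
\begin{equation}
\label{cells}
\Delta=\eta\sqrt{d_s},\qquad C_0=\lfloor X/\Delta\rfloor,\qquad C_i=\lfloor X_i/\Delta\rfloor,\quad i\in[L].
\end{equation}
Take any MT code with messages $M_i$, distortions at most $2d_c$, and length $n$ divisible by $m$.

\noindent{\bf Encoder.} Encoder $i$ applies $Q_i$ to each of the $n/m$ subblocks of $C_i^n$ and obtains $W_i^n$. It entropy codes $W_i^n$. It also computes $M_i$ and compresses it with a Slepian--Wolf code, for which $\mathbf W=(W_1^n,\dots,W_L^n)$ is decoder side information. Both lossless codes act on many blocks of length $n$. By \cite{SW,Cover}, any rates above
\begin{equation}
\label{rates}
R_i=\tfrac1nH(W_i^n)+\tfrac1nH(M_i|M_{i+1},\dots,M_L,\mathbf W)
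\end{equation}
give vanishing error probability.

\noindent{\bf Decoder.} Side decoder $i$ outputs $\Delta W_i^n$. The central decoder recovers $\mathbf W$, then $M_{[L]}$, and runs the MT decoder.

Failures of the lossless codes do not affect the limiting distortions. An overflow of an entropy coder is signaled, and the side decoder then outputs zero. The MT decoder has finitely many outputs per block. Since the time averages of $X_i^2$ are uniformly integrable, events of vanishing probability contribute vanishing distortion. The same remark applies to the Slepian--Wolf codes used in the converse proofs.

\begin{proposition}
\label{prop:perf}
Under the hypotheses of Theorem \ref{th:main}, the side distortion constraints are eventually met, and for $k\in[L]$ the rates (\ref{rates}) satisfy
\begin{equation}
\label{partial}
\sum_{i\le k}R_i\le\frac1n\sum_{i\le k}H(M_i)+\min\{k,L-1\}\left(h(X)-\tfrac12\ln d_s\right)-\psi_k(D)+\epsilon+o(1).
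\end{equation}
The term $o(1)$ is uniform over the MT codes.
\end{proposition}

The cell width $\Delta$ is a fixed fraction of $\sqrt{d_s}$, whatever the value of $d_c$. Also, a disagreement between the $C_i$ costs rate but never central distortion. These two features allow the weak assumption on $\sigma^2$.

\section{Conclusion}
\label{sec:concl}

We have found the asymptotic rate cost of robustness for any number of sources whose differences are small compared with the side distortion. For two Gaussian sources, we have shown that the MDC limit is lost at $1-\rho\asymp d_c$, while the gain over Gaussian codes fades only at $1-\rho\asymp d_s$. In the latter range Gaussian codes are always strictly suboptimal. We have not found a closed form for $g(t)$ when $0<t<\infty$, and we do not know whether $n=1$ suffices in (\ref{gdef}).

\appendices

\section{Proof of Propositions \ref{prop:quant} and \ref{prop:perf}}

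\begin{IEEEproof}[Proof of Proposition \ref{prop:quant}]
We first construct a Gaussian model of the errors. Let $G_1,\dots,G_L$ be independent standard normal variables and $b>0$. Put
\[
E_k=\sqrt b\,G_1+\sum_{j>k}u_jG_j,\qquad N_1=E_1,\qquad N_k=E_k-v_kG_k\quad(k\ge2).
\]
Then $E_k$ has variance $D_k+b$ and $N_k$ has variance $a_k+b$. For $k\ge2$,
\[
E_k=\frac{v_kE_{k-1}+u_kN_k}{u_k+v_k},\qquad(u_k+v_k)G_k=E_{k-1}-N_k .
\]
This linear map of $(E_{k-1},N_k)$ has determinant $-1$. By induction, $E_L=\sum_i\lambda_iN_i$ is a convex combination, and
\[
h(N_{[k]})=\phi(D_k+b)+\sum_{j=2}^k\phi\left((u_j+v_j)^2\right)\ge\psi_k(D)+1_{\{k=L\}}\phi(b).
\]
Let $\theta=e^{-\epsilon/(3L)}$. Choose $b$, and then $\eta$, so small that $\theta\sqrt{a_i+b}+2\eta<\sqrt{a_i}$ for all $i$ and $\theta\sqrt b+2\eta<\sqrt b$.

Let $K=\lfloor\theta N/\eta\rfloor\in\mathbb Z^L$. By Jensen's inequality, $H(K_{[k]})\ge h(\theta N_{[k]}/\eta)$. Replace $K$ by $\mathbf0$ when it falls outside a large cube. This does not increase the second moment of any linear form in $K$. By lower semicontinuity of entropy, the cube can be chosen so that
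\begin{equation}
\label{Kent}
H(K_{[k]})\ge h(N_{[k]})-k\ln\eta-2\epsilon/3,\qquad k\in[L].
\end{equation}
The inequalities (\ref{qdist}) hold with $\eta K_i$ in place of $F_i$.

Choose $q$ so that $|K_i|<q/2$ always. Let $\bar C$ be uniform on $\mathbb Z_q$ and independent of $K$, and let $A_i=\bar C+K_i\bmod q$. Each $A_k$ is uniform, and
\[
I_k\triangleq I(A_k;\bar C,A_{[k-1]})=\ln q-H(K_k|K_{[k-1]}).
\]
Form $\mathcal C_k$ by drawing $\lceil e^{m(I_k+\epsilon/(4L))}\rceil$ independent uniform words of $\mathbb Z_q^m$. Apply the covering lemma \cite[Lemma 3.3]{EGK} for $k=1,\dots,L$ in turn. With probability tending to $1$ as $m\to\infty$, it gives one word from each codebook whose joint type with $\bar C^m$ is within any prescribed distance of the law of $(\bar C,A_{[L]})$. Fix codebooks with small failure probability, and select arbitrary codewords upon failure.

Let $Q_i(c)$ be the point of $c+(-q/2,q/2]^m$ congruent to the $i$th word selected for $c\bmod q$. The errors are bounded, so the per-sample second moments of $(F_i)$ can be made arbitrarily close to those of $(\eta K_i)$. This proves (\ref{qdist}). Since $\sum_{i\le k}I_i=k\ln q-H(K_{[k]})$, relation (\ref{Kent}) gives (\ref{qrate}) for large $m$.
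\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:perf}]
The parameters $\eta,q,m$ are fixed and $\sigma=o(\Delta)$. By Lemma \ref{lem:basic}(a),(b), the law of $(C_1^m,\dots,C_L^m)\bmod q$ converges to that of $(\bar C^m,\dots,\bar C^m)$. Also $|\Delta C_i-X_i|\le\Delta$. Hence (\ref{qdist}) and the triangle inequality eventually give
\begin{equation}
\label{sidedist}
\rms{\Delta W_i^n-X_i^n}^2\le a_id_s,\qquad\Big\|\Delta\sum_i\lambda_iW_i^n-X^n\Big\|_*^2\le bd_s .
\end{equation}

The word $Q_i(C_i^m)$ is determined by its residue in $\mathcal C_i$ and by $B^m=\lfloor Q_i(C_i^m)/q\rfloor$. Let $V$ be independent and uniform on $[0,1)$. Then $q\Delta(B_j+V)$ is within $3q\Delta$ of the $j$th sample of $X_i$. By Lemma \ref{lem:basic}(c),
\[
H(B_j)=h(q\Delta(B_j+V))-\ln(q\Delta)\le h(X)-\ln(q\Delta)+o(1).
\]
Together with (\ref{qrate}), this yields
\begin{equation}
\label{siderate}
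\frac1n\sum_{i\le k}H(W_i^n)\le k\left(h(X)-\tfrac12\ln d_s\right)-\psi_k(D)-1_{\{k=L\}}\phi(b)+\epsilon+o(1).
\end{equation}
For $k<L$, relation (\ref{partial}) follows by dropping the conditioning in (\ref{rates}).

For $k=L$, the conditional entropies in (\ref{rates}) add up to
\[
H(M_{[L]}|\mathbf W)\le\sum_iH(M_i)-H(\mathbf W)+H(\mathbf W|M_{[L]}).
\]
By (\ref{sidedist}) and the maximum entropy property of the Gaussian law, $H(\mathbf W)\ge I(X^n;\mathbf W)\ge n[h(X)-\phi(bd_s)]$. Moreover, $\|\hat X_{c,1}^n-X^n\|_*\le\sqrt{2d_c}+\sigma=o(\Delta)$. Lemma \ref{lem:basic}(b) therefore gives
\begin{equation}
\label{known}
H(C_1^n,\dots,C_L^n|M_{[L]})\le H\big(\lfloor\hat X_{c,1}^n/\Delta\rfloor-C_0^n\big)+\sum_iH(C_i^n-C_0^n)=n\cdot o(1).
\end{equation}
Since $\mathbf W$ is a function of the $C_i^n$, the same bound holds for $H(\mathbf W|M_{[L]})$. Combining these estimates with (\ref{siderate}) proves (\ref{partial}) for $k=L$.
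\end{IEEEproof}

\section{Proof of Results in Section \ref{sec:main}}

The converse part of Theorem \ref{th:main} uses the following lemma. It is a form of the bound of Chen \cite{Chen09} for vanishing central distortion, and it goes back to Ozarow \cite{Ozarow} for $L=2$. A full proof is in Appendix \ref{app:lemmas}.

\begin{lemma}
\label{lem:conv}
Let $T\in\mathbb R^n$ have finite second moment and finite differential entropy, and let $\mathbf a\in(0,\infty)^L$ be arbitrary. Let $M_1,\dots,M_L$ be finite-valued with $\rms{T-\E[T|M_k]}^2\le a_k$. Put
\[
\mathcal I_k=\sum_{j=2}^kI(M_j;M_{[j-1]})+1_{\{k<L\}}I(T;M_{[k]}).
\]
Then $\sum_{k=1}^L(\mu_k-\mu_{k+1})\mathcal I_k\ge\bar\mu\,h(T)-n\Psi_\mu(\mathbf a)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
We start with the upper bound. Fix $D$ and $\epsilon$. Apply Proposition \ref{prop:perf} to MT codes whose distortions approach $d_{c,i}$ and whose weighted rates approach $S_{MT}(\mu)$. Multiply (\ref{partial}) by $\mu_k-\mu_{k+1}$ and sum over $k$. By continuity of $S$ in the distortions, uniformly in $\mu$,
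\begin{equation}
\label{upperD}
S(\mu)\le S_{MT}(\mu)+\bar\mu\left(h(X)-\tfrac12\ln d_s\right)-\sum_k(\mu_k-\mu_{k+1})\psi_k(D)+\epsilon+o(1).
\end{equation}
Finitely many $D$ approximate the supremum (\ref{Psi}) for all $\mu$ at once. Indeed, fix $D^0\in\mathcal D(\mathbf a)$. Replacing $D$ by $(1-\epsilon)D+\epsilon D^0$ leaves each of $D_k,u_k^2,v_k^2$ at least $1-\epsilon$ times its old value. It thus lowers each $\psi_k$ by $O(\epsilon)$ at most. The new points lie in a compact subset of $\mathcal D(\mathbf a)$, on which the $\psi_k$ are uniformly continuous. Applying (\ref{upperD}) to a finite net of this set and letting $\epsilon\to0$ proves the upper bound in (\ref{main}).

For the lower bound, fix $\eta>0$ and use the notation (\ref{cells}). Consider an RDSC code that meets the distortion constraints up to $\epsilon\le d_c$. Define
\[
nr_L=H(M_L,C_L^n),\qquad nr_k=H(M_k|M_{k+1},\dots,M_L,C_L^n)\quad(k<L).
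\]
Encoder $L$ knows $C_L^n$, which has finite entropy. By Slepian--Wolf coding, the rates $r_k$ suffice to deliver $M_{[L]}$ to the central decoder. Hence $\sum_k\mu_kr_k$ is at least the value of $S_{MT}(\mu)$ at the distortions $d_{c,i}+\epsilon$.

Let $T=\Delta(C_L^n+V^n)$, where $V^n$ is independent and uniform on $[0,1)^n$. Then $I(T;M_{[k]})=I(C_L^n;M_{[k]})$. Using (\ref{known}), which applies to this code as well, we obtain
\begin{align*}
\sum_{i\le k}H(M_i)&=\mathcal I_k+H(M_{[k]}|C_L^n)\ge\mathcal I_k+n\sum_{i\le k}r_i\qquad(k<L),\\
\sum_{i\le L}H(M_i)&=\mathcal I_L+H(M_{[L]},C_L^n)-H(C_L^n|M_{[L]})=\mathcal I_L+n\sum_{i\le L}r_i-n\cdot o(1).
\end{align*}
By Jensen's inequality and Lemma \ref{lem:basic}(b),
\[
\tfrac1nh(T)=H(C_L)+\ln\Delta\ge H(C_0)+\ln\Delta-H(C_L-C_0)\ge h(X)-o(1).
\]
With $\kappa=2\eta/\sqrt{\min_ia_i}$, we eventually have
\[
\|T-\hat X_{s,k}^n\|_*\le\Delta+2\sigma+\sqrt{d_{s,k}+\epsilon}\le(1+\kappa)\sqrt{d_{s,k}} .
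\]
Lemma \ref{lem:conv}, applied with $(1+\kappa)^2d_s\mathbf a$, now gives
\[
\frac1n\sum_i\mu_iH(M_i)\ge\sum_i\mu_ir_i+\bar\mu\,h(X)-\Psi_\mu(d_s\mathbf a)-L\ln(1+\kappa)-o(1).
\]
The last term is uniform in the code and in $\mu$. Let $\epsilon\to0$, then pass to the limit in the theorem, and finally let $\eta\to0$. This proves (\ref{main}). For $L=2$ the set $\mathcal D(\mathbf a)$ consists of the point $(a_1,0)$, which gives (\ref{main2}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:md}]
To evaluate $\Psi_{\mathbf1}(d_s\mathbf1)$, let $\theta=Ld_s/(L-1)$ and $D_k=\theta(1/k-1/L)$. Then
\[
u_k^2=\frac\theta{k(k-1)},\qquad v_k^2=\frac{\theta(k-1)}k,\qquad(u_k+v_k)^2=\frac{\theta k}{k-1},\qquad u_kv_k-D_k=\frac\theta L .
\]
The stationarity equations (\ref{stat}) below hold, so this point is optimal by concavity. Thus $\Psi_{\mathbf1}(d_s\mathbf1)=(L-1)\phi(\theta)+\frac12\ln L$, which proves (\ref{sumL}).

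Now let $\sigma^2=o(d_c)$. The central decoder estimates $X$ with distortion at most $(\sqrt{d_c}+\sigma)^2$. Since $\sum_i\mu_iR_i\ge\mu_L\sum_iR_i$, the Shannon lower bound gives $S_{MT}(\mu)\ge\mu_L[h(X)-\phi(d_c)]-o(1)$. Conversely, let encoder $L$ alone describe $X_L$ through the test channel $X_L+N$, where $N$ is Gaussian with variance $(\sqrt{d_c}-2\sigma)^2$. This meets all central constraints. Its rate $h(X_L+N)-h(N)$ is at most $h(X)-\phi(d_c)+o(1)$ by Lemma \ref{lem:basic}(c). The first part of (\ref{mdlimit}) follows. The second follows by applying (\ref{main}) both to the given sources and to identical sources.
\end{IEEEproof}

The remaining results need three more lemmas, which are proved in Appendices \ref{app:mod} and \ref{app:lemmas}.

\begin{lemma}
\label{lem:gamma}
The function $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] It is convex and nonincreasing in $d$. If $B$ is independent of $(Y_1^n,Y_2^n)$, the defining Markov chain holds given $B$, and $\rms{W_i-Y_i^n}^2\le d$, then $I(W_1;W_2|B)\ge n\Gamma(A,\nu,d)$.
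\item[(b)] With $w=A\nu/(A+\nu/4)$, and $\nu>0$ in the second inequality,
\[
\Gamma(A,\nu,d)\ge\frac12\ln\frac A{\nu+4d},\qquad\Gamma(A,\nu,d)\ge I(Y_1;Y_2)-\ln\left(1+\frac dw\right).
\]
\item[(c)] The limit (\ref{gdef}) exists for $t\ge0$ and is continuous for $t>0$. If $A/d\to\infty$ and $\nu/d\to t_0\in(0,\infty)$, then
\[
\Gamma(A,\nu,d)=\frac12\ln\frac A{\nu+2d}-g(t_0)+o(1).
\]
\end{itemize}
\end{lemma}

A {\it modulated pair} consists of a frequency $\omega>0$ and two probability kernels $\pi_1,\pi_2$ from $\mathbb R/2\pi\mathbb Z$ to $\mathbb R$. All phases below are taken modulo $2\pi$. Given $\nu\ge0$, let $\Phi_1$ be a uniform phase, let $Z\sim\mathcal N(0,\nu)$ be independent of it, and let $\Phi_2=\Phi_1-\omega Z$. Given $(\Phi_1,Z)$, draw $N_i\sim\pi_i(\cdot|\Phi_i)$ independently. The {\it power} of the pair is $\max_i\E N_i^2$. Define
\[
V=Z+N_1-N_2,\qquad\Omega=\Phi_1+\omega N_1,\qquad J(\nu)=h(V,\Omega)-\ln2\pi .
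\]

\begin{lemma}
\label{lem:lift}
Consider a modulated pair with finite power and finite $J(\nu)$. Let $Y_0,Y_1,Y_2$ be any square-integrable variables such that $h(Y_0)$ is finite, $Y_0$ is independent of $(Y_1-Y_0,Y_2-Y_0)$, and $Y_1-Y_2\sim\mathcal N(0,\nu)$. Let $\Theta$ be an independent uniform phase. Let $W_i=Y_i+N_i$, where the $N_i$ are drawn independently from $\pi_i(\cdot|\omega Y_i+\Theta)$. Then
\[
I(W_1;W_2|\Theta)\le h(W_1)+h(W_2)-h(Y_0)-J(\nu).
\]
\end{lemma}

\begin{lemma}
\label{lem:mod}
Modulated pairs with the following properties exist.
\begin{itemize}
\item[(a)] For each $\epsilon>0$, there is a pair of power less than $1$ with $J(\nu)\ge\phi(4)-\epsilon$ for all small $\nu\ge0$. It has the form $N_1=f(\Phi_1)+\beta G_1$, $N_2=-f(\Phi_2)+\beta G_2$, with $f$ continuous and $G_1,G_2$ independent standard normal.
\item[(b)] For each $\nu>0$, there is a pair of power $1$ with $J(\nu)>\phi(\nu+2)$.
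\item[(c)] There are $\nu,c'>0$ such that, for each small $p>0$, some pair of power $p$ has $J(\nu)\ge\phi(\nu+2p)+c'p^2$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:gauss}]
Letting $A\to\infty$ in Lemma \ref{lem:gamma}(b) gives
\[
g(t)\le\frac12\ln\frac{t+4}{t+2},\qquad g(t)\le\frac12\ln\frac{(t+1)^2}{t(t+2)},
\]
which is the upper bound in (\ref{gbounds}). Next apply Lemma \ref{lem:lift} to the Gaussian variables in the definition of $\Gamma$, with a pair of power at most $d$. As $A\to\infty$, we have $h(W_i)\le\phi(A)+o(1)$. By Lemma \ref{lem:gamma}(a), $\Gamma(A,\nu,d)\le\phi(A)-J(\nu)+o(1)$. Since $\Gamma(A,\nu,d)=\Gamma(A/d,\nu/d,1)$, it follows that
\[
g(\nu/d)\ge J(\nu)-\phi(\nu+2d).
\]
Lemma \ref{lem:mod}(a) and the upper bound now give $g(0)=\lim_{t\to0}g(t)=\frac12\ln2$, so $g$ is continuous on $[0,\infty)$. Part (b) gives $g(t)>0$ for every $t$. Part (c) gives $\liminf_{t\to\infty}t^2g(t)>0$. These three facts imply the lower bound in (\ref{gbounds}).

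Consider now the Gaussian setting, which corresponds to $A=(1+\rho)/2$ and $\nu=2(1-\rho)$. With $z\le4d_c$ as in Section \ref{sec:rc}, we claim that
\begin{equation}
\label{sandwich}
\Gamma(A,\nu,d_s)\le R-R_{MT}\le\Gamma\left(A+\tfrac z2,\ \nu+2z,\ (\sqrt{d_s}-\sqrt z)^2\right).
\end{equation}
For the left inequality, write $H(M_1)+H(M_2)=H(M_1,M_2)+I(M_1;M_2)$. By Slepian--Wolf coding, $\frac1nH(M_1,M_2)$ is an achievable MT sum-rate at the central distortions of the code. Also $I(M_1;M_2)\ge I(\hat X_{s,1}^n;\hat X_{s,2}^n)$. Continuity in the distortions completes the argument. For the right inequality, use Theorem \ref{th:cb} with $U_i=X_i^n+Z_i^n$, where the noises have variance $z$. The pair $(U_1,U_2)$ has parameters $A+z/2$ and $\nu+2z$. Any $W_i$ with $\rms{W_i-U_i}\le\sqrt{d_s}-\sqrt z$ meets the side constraint.

It suffices to prove (\ref{allrho}) along sequences with $t\to t_0\in[0,\infty]$. If $t_0=0$, then (\ref{main2}) gives $R-R_{MT}=-\frac12\ln(4d_s)+o(1)$. If $0<t_0<\infty$, then $A\to1$ and $z=o(d_s)$, so (\ref{sandwich}) and Lemma \ref{lem:gamma}(c) give
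\[
R-R_{MT}=-\tfrac12\ln((t_0+2)d_s)-g(t_0)+o(1).
\]
In both cases (\ref{allrho}) follows from (\ref{rrc}). Finally, let $t_0=\infty$. By (\ref{rrc}), $R_{RC}-R_{MT}\le I(X_1;X_2)$. Hence (\ref{sandwich}) and Lemma \ref{lem:gamma}(b) give
\[
0\le R_{RC}-R\le\ln\left(1+\frac{d_s}{1-\rho^2}\right)\le\frac2t\to0 .
\]
Since $g(t)\to0$ as well, the proof is complete.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:thr}]
For $\rho>0$, relation (\ref{wtv}) reads
\[
R_{MT}=\frac12\ln\frac\rho{d_c}+\frac12\arsinh\frac{1-\rho^2}{2\rho d_c}.
\]
Since $|\arsinh(\theta x)-\arsinh x|\le|\ln\theta|$ for $\theta>0$, formula (\ref{arsinh}) follows from (\ref{main2}). Its case $\rho=1$ is $R_{MD}=-\frac12\ln(4d_sd_c)+o(1)$. This proves the first equivalence along sequences with $t\to0$. If instead $t\ge t_0>0$ along a subsequence, then (\ref{wtv}) and (\ref{rrc}) give
\[
R_{RC}\ge\frac12\ln\frac{1-\rho^2}{d_c^2(1-\rho^2+2d_s)}\ge\ln\frac1{d_c}-\frac12\ln\left(1+\frac4{t_0}\right).
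\]
By (\ref{allrho}), $R-R_{MD}\to\infty$ along it, and also $(1-\rho)/d_c\to\infty$. The other two equivalences follow from (\ref{gbounds}), (\ref{allrho}) and the continuity of $g$ at $0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:single}]
Let $U_i=X_i+Z_i$ with independent Gaussian noises. In the Gaussian setting, give them variance $z$. For identical sources, give them variance $2d_c$ and use the central estimate $(U_1+U_2)/2$. In the latter case $I(X;U_1,U_2)=h(X+(Z_1+Z_2)/2)-\phi(d_c)$, to which Lemma \ref{lem:basic}(c) and (\ref{mdlimit}) apply. Thus in both cases the central constraints hold and
\[
I(X_1,X_2;U_1,U_2)\le R_{MT}+o(1).
\]
Apply Lemma \ref{lem:lift} with the pair of Lemma \ref{lem:mod}(a), $Y_i=U_i/\sqrt{d_s}$ and $Y_0=(X_1+X_2)/(2\sqrt{d_s})$. Here $\nu\to0$. We have $h(Y_0)=h(X)-\frac12\ln d_s+o(1)$, and $h(W_i)\le h(X)-\frac12\ln d_s+o(1)$ by Lemma \ref{lem:basic}(c). Hence, for some value $\theta$ of $\Theta$,
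\[
I(W_1;W_2|\Theta=\theta)\le h(X)-\phi(4d_s)+\epsilon+o(1).
\]
Fix this value, so that the Markov chain of Theorem \ref{th:cb} holds with $n=1$.

Since $Y_i-X/\sqrt{d_s}\to0$ in probability, Lemma \ref{lem:basic}(a) shows that $\omega Y_i$ is asymptotically a uniform phase. The translates of $f^2$ are bounded and equicontinuous. Therefore $\E[N_i^2|\Theta=\theta]$ converges to the power of the pair, uniformly in $\theta$. The power is less than $1$, so the estimate $\sqrt{d_s}\,W_i$ eventually meets the side constraint. By (\ref{cb}) and (\ref{main2}), $R\le R_{CB}\le R+\epsilon+o(1)$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:mod}}
\label{app:mod}

\begin{IEEEproof}[Proof of Part (a)]
Let $G$ be standard normal and independent of a variable $B$. Then
\[
h(B+\sqrt2\beta G)=I(B;B+\sqrt2\beta G)+\phi(2\beta^2)
\]
is weakly lower semicontinuous in the law of $B$. Choose $\beta\in(0,\frac12)$ with $\phi(4-6\beta^2)>\phi(4)-\epsilon/2$. Choose a measurable $f_0$ with $f_0(\Phi_1)\sim\mathcal N(0,1-2\beta^2)$. Any continuous $f$ close enough to $f_0$ in $L^2$ satisfies
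\[
\E f(\Phi_1)^2+\beta^2<1,\qquad h\big(2f(\Phi_1)+\sqrt2\beta G\big)>\phi(4)-\epsilon/2 .
\]
The variable $V=Z+f(\Phi_1)+f(\Phi_1-\omega Z)+\beta(G_1-G_2)$ is a function of $(\Phi_1,Z,G_1-G_2)$. Given this triple, $\Omega$ is a Gaussian variable of variance $\omega^2\beta^2/2$ reduced modulo $2\pi$. For large $\omega$ we thus have $h(\Omega|V)\ge\ln2\pi-\epsilon/2$ for every $\nu$. Fix such an $\omega$. By lower semicontinuity, $h(V)>\phi(4)-\epsilon/2$ for all small $\nu$. Adding the two bounds proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Parts (b) and (c)]
We perturb Gaussian noise so that $N_1$ and $N_2$ become negatively correlated, while the law of $(V,\Omega)$ does not change to first order. If $r$ is the density of $(V,\Omega)$ with respect to the product $P_s$ of $\mathcal N(0,s)$ and the uniform law, then
\begin{equation}
\label{Jformula}
J(\nu)=\phi(s)+\frac{\E V^2-s}{2s}-\int r\ln r\,dP_s .
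\end{equation}

\noindent{\bf The perturbation.} Let $\jj=\sqrt{-1}$ and let $G$ be standard normal. For a bounded complex function $\alpha$, write $\tilde\alpha(\xi)=e^{\xi^2/2}\E[\alpha(G)e^{\jj\xi G}]$. For real $y$, the function $\alpha(x)=e^{y^2/2-\jj yx}$ has $\tilde\alpha(\xi)=e^{y\xi}$. Given $\tau\ge0$, put $\omega=1/(1+\tau)$. Let $\alpha_1,\alpha_2$ be the linear combinations of these functions for which
\[
\tilde\alpha_1(\xi)=\cosh\left(\xi+\tfrac\omega2\right)-\cosh\tfrac\omega2,\qquad\tilde\alpha_2(\xi)=-e^{\tau\omega(\xi+\omega/2)}\tilde\alpha_1(\xi).
\]
Since $\omega\le1$ and $\tau\omega\le1$, we have $|\alpha_i|\le2e^{5/2}\cosh\frac12<30$. Also $\E\alpha_i(G)=\tilde\alpha_i(0)=0$. For $0<\delta\le1/30$, we can therefore let $\pi_i(\cdot|\varphi)$ have density
\[
1+\delta\,\mathrm{Re}\left(e^{\jj\varphi}\alpha_i(x)\right)
\]
with respect to $\mathcal N(0,1)$. Each $N_i$ is then standard normal and independent of $Z$.

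From $\E[G\alpha_i(G)]=-\jj\tilde\alpha_i'(0)$ we get $\E[N_i|\Phi_i]=\delta\tilde\alpha_i'(0)\sin\Phi_i$. Since $\E[\sin\Phi_1\sin\Phi_2]=\frac12e^{-\nu\omega^2/2}$,
\begin{equation}
\label{chi}
\E[N_1N_2]=-\chi,\qquad\chi\triangleq\frac{\delta^2}2\sinh^2\left(\frac\omega2\right)e^{(\tau-\nu)\omega^2/2}>0 .
\end{equation}

Let $\E_0$ denote expectation for $\delta=0$, and let $\Lambda_i=\mathrm{Re}(e^{\jj\Phi_i}\alpha_i(N_i))$. The actual law has density $(1+\delta\Lambda_1)(1+\delta\Lambda_2)$ with respect to the law for $\delta=0$. For integer $l$, the Fourier coefficient $\E_0[\Lambda_ie^{\jj\xi V-\jj l\Omega}]$ vanishes unless $l=\pm1$. The case $l=-1$ follows from $l=1$ by conjugation. Put $x=\xi^2/2$ and $y=(\xi-\omega)^2/2$. Then $\tilde\alpha_2(-\xi)=-e^{\tau(y-x)}\tilde\alpha_1(\xi-\omega)$, and independence gives
\begin{align}
\E_0[\Lambda_1e^{\jj\xi V-\jj\Omega}]&=\tfrac12\tilde\alpha_1(\xi-\omega)\,e^{-y-\nu x}\,\{e^{-x}\},\label{four1}\\
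\E_0[\Lambda_2e^{\jj\xi V-\jj\Omega}]&=-\tfrac12\tilde\alpha_1(\xi-\omega)\,e^{\tau(y-x)-x-\nu y}\,\{e^{-y}\}.\label{four2}
\end{align}
The factor in braces comes from $N_2$ in (\ref{four1}) and from $N_1$ in (\ref{four2}). For $\tau=\nu$ the two expressions cancel. For $\tau=\nu-1$ they cancel once the factors in braces are removed.

\noindent{\bf Part (b).} Take $\tau=\nu$ and $s=\nu+2$. The cancellation means that $\E_0[\Lambda_1+\Lambda_2|V,\Omega]=0$. Thus $r=1+\delta^2\E_0[\Lambda_1\Lambda_2|V,\Omega]$, and
\[
\int r\ln r\,dP_s\le\int(r-1)^2dP_s\le(30\delta)^4 .
\]
Since $\E V^2=s+2\chi$, relation (\ref{Jformula}) gives $J(\nu)-\phi(s)\ge\chi/s-(30\delta)^4$. By (\ref{chi}), this is positive for small $\delta$.

\noindent{\bf Part (c).} Take $\nu\ge5$, $\tau=\nu-1$, $\delta=1/30$ and $s=\nu$. Then $\omega=1/\nu$ and $\chi\ge\delta^2/(9\nu^2)$. Modify the kernels by independently replacing each $N_i$ by $0$ with probability $1-p$. The new pair has power $p$, and $\E V^2=\nu+2p+2p^2\chi$.

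Let $\ell_k$ be the density of $P_{\nu+k}$ with respect to $P_\nu$. The two events on which exactly one noise is kept have equal probability. Their perturbation terms are (\ref{four1}) and (\ref{four2}) without the factors in braces, so they cancel. Consequently,
\[
r=(1-p)^2+2p(1-p)\ell_1+p^2r_2,\qquad0\le r_2\le4\ell_2 .
\]
As $\nu>4$, both $\ell_1$ and $\ell_2$ belong to $L^3(P_\nu)$. Hence $r-1=2p(\ell_1-1)+O(p^2)$ in this space, with constants depending on $\nu$. A Gaussian integral gives
\[
\int(\ell_1-1)^2dP_\nu=(1-\nu^{-2})^{-1/2}-1\le\tfrac12\nu^{-2}+\nu^{-4}.
\]
The inequality $r\ln r\le(r-1)+\frac12(r-1)^2+|r-1|^3$, valid for $r\ge0$, now yields
\[
\int r\ln r\,dP_\nu\le p^2(\nu^{-2}+2\nu^{-4})+O(p^3).
\]
Finally, $\phi(\nu+2p)=\phi(\nu)+p/\nu-p^2/\nu^2+O(p^3)$. Substituting in (\ref{Jformula}), we obtain
\[
J(\nu)-\phi(\nu+2p)\ge p^2\left(\frac{\delta^2}{9\nu^3}-\frac2{\nu^4}\right)-O(p^3).
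\]
Any fixed $\nu>18/\delta^2$ proves the claim.
\end{IEEEproof}

\section{Proofs of the Remaining Lemmas}
\label{app:lemmas}

\begin{IEEEproof}[Proof of Lemma \ref{lem:basic}]
The nonconstant Fourier coefficients of $X/\Delta\bmod q$ tend to $0$ by the Riemann--Lebesgue lemma. This proves (a).

For (b), let $K$ be a uniformly chosen coordinate of $K^n$, and let $r=\rms{Y^n-X^n}/\Delta$. For $0<\beta<\frac12$, Chebyshev's inequality and (a) give
\[
\mathbb P[K\ne0]\le\mathbb P[\mathrm{dist}(X/\Delta,\mathbb Z)\le\beta]+r^2/\beta^2\to2\beta .
\]
Thus $\mathbb P[K\ne0]\to0$ and $\E|K|\le r+\mathbb P[K\ne0]\to0$. The geometric law maximizes the entropy of $|K|$ for a given mean, so $H(K)\le H(|K|)+\mathbb P[K\ne0]\ln2\to0$. By subadditivity and concavity, $\frac1nH(K^n)\le H(K)$.

For (c), write $h(Y)=\frac12\ln2\pi+\frac12\E Y^2-D(P_Y\|\mathcal N(0,1))$ and use the weak lower semicontinuity of relative entropy.
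\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:conv}]
We may assume $\mu_L>0$. The general case follows by applying the result to $\mu+\epsilon\mathbf1$ and using $\Psi_{\mu+\epsilon\mathbf1}\le\Psi_\mu+\epsilon\Psi_{\mathbf1}$.

The objective in (\ref{Psi}) equals
\[
\sum_{k<L}(\mu_k-\mu_{k+1})\phi(D_k)+\sum_{k\ge2}\mu_k\phi\left((u_k+v_k)^2\right).
\]
With terms of zero weight omitted and the value $-\infty$ allowed, it attains a finite maximum on the closure of $\mathcal D(\mathbf a)$. At a point outside $\mathcal D(\mathbf a)$, some $u_k$ or $v_k$ vanishes. A step of size $\epsilon$ toward a point of $\mathcal D(\mathbf a)$ then gains order $\sqrt\epsilon$ in the corresponding term and loses $O(\epsilon)$ at most in the others. Hence a maximizer $D$ lies in $\mathcal D(\mathbf a)$.

Put $s_k=u_kv_k-D_k$ for $k\ge2$. Then $D_k+s_k=u_kv_k$, $D_{k-1}+s_k=u_k(u_k+v_k)$ and $a_k+s_k=v_k(u_k+v_k)$. Therefore
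\begin{equation}
\label{ozid}
\phi(a_k+s_k)+\phi(D_{k-1}+s_k)-\phi(D_k+s_k)=\phi\left((u_k+v_k)^2\right),
\end{equation}
and the stationarity equations read
\begin{equation}
\label{stat}
\frac{\mu_k}{D_k+s_k}=\frac{\mu_k-\mu_{k+1}}{D_k}+\frac{\mu_{k+1}}{D_k+s_{k+1}},\qquad1<k<L .
\end{equation}
Since $s_L>0$, backward induction gives $0<s_2\le\dots\le s_L$.

Let $T_s=T+\sqrt s\,G^n$ with $G^n$ independent standard normal, and let $h_k(s)=\frac1nh(T_s|M_{[k]})$. From $I(M_k;M_{[k-1]}|T_s)\ge0$ we get
\begin{align*}
I(M_k;M_{[k-1]})&\ge I(T_s;M_k)+I(T_s;M_{[k-1]})-I(T_s;M_{[k]})\\
&\ge h(T)-n\phi(a_k+s)-nh_{k-1}(s)+nh_k(s).
\end{align*}
Take $s=s_k$ and use $I(T;M_{[k]})=h(T)-nh_k(0)$. This gives
\begin{equation}
\label{sumB}
\sum_k(\mu_k-\mu_{k+1})\mathcal I_k\ge\bar\mu\,h(T)-n\sum_{k\ge2}\mu_k\phi(a_k+s_k)+n\sum_{k=1}^LB_k,
\end{equation}
where $B_1=-(\mu_1-\mu_2)h_1(0)-\mu_2h_1(s_2)$, $B_L=\mu_Lh_L(s_L)$ and
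\[
B_k=\mu_kh_k(s_k)-(\mu_k-\mu_{k+1})h_k(0)-\mu_{k+1}h_k(s_{k+1}),\qquad1<k<L .
\]
We claim that no $B_k$ increases when $h_k(s)$ is replaced by $\phi(D_k+s)$. By (\ref{ozid}), this replacement turns the right side of (\ref{sumB}) into $\bar\mu h(T)-n\Psi_\mu(\mathbf a)$, so the claim proves the lemma.

For $k=1$ and $k=L$, the claim follows from $h_1(s)\le\phi(a_1+s)$ and $h_L(s)\ge\phi(s)$. For $1<k<L$, condition on a value of $M_{[k]}$ and let $P(s)$ be the entropy power of $T_s$ under this conditioning. Costa's inequality \cite{Costa} states that $P$ is concave on $[0,\infty)$. With $\theta=s_k/s_{k+1}$, we thus have $P(s_k)\ge(1-\theta)P(0)+\theta P(s_{k+1})$. With $\lambda=\mu_{k+1}/\mu_k$, relation (\ref{stat}) gives
\[
\frac\theta{D_k+s_k}=\frac\lambda{D_k+s_{k+1}},\qquad\frac{1-\theta}{D_k+s_k}=\frac{1-\lambda}{D_k}.
\]
Hence
\[
\frac{P(s_k)}{D_k+s_k}\ge(1-\lambda)\frac{P(0)}{D_k}+\lambda\frac{P(s_{k+1})}{D_k+s_{k+1}}\ge\left(\frac{P(0)}{D_k}\right)^{1-\lambda}\left(\frac{P(s_{k+1})}{D_k+s_{k+1}}\right)^\lambda .
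\]
Taking logarithms and averaging over $M_{[k]}$ proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:gamma}]
(a) Monotonicity is clear, and convexity follows by concatenating independent blocks. Given $B=b$, let the distortions be $d_1(b)$ and $d_2(b)$. Concatenate the block with an independent copy in which the two channels are exchanged. This is allowed because the law of $(Y_1,Y_2)$ is symmetric. It shows that
\[
\tfrac1nI(W_1;W_2|B=b)\ge\Gamma\left(A,\nu,\tfrac12(d_1(b)+d_2(b))\right).
\]
Jensen's inequality completes the proof.

(b) Write $Y_0=\theta Y_i+Z_i'$ with $Z_i'$ independent of $Y_i$. Here $0<\theta\le1$ and $\E Z_i'^2\le\nu/4$, so $\rms{Y_0^n-\theta W_i}^2\le d+\nu/4$. Apply Lemma \ref{lem:conv} with $L=2$, $\mu=\mathbf1$ and $T=Y_0^n$ to finite quantizations of $W_1,W_2$ that converge in mean square. This gives the first inequality.

For the second, the Markov chain implies
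\[
I(W_1;W_2)=I(W_1;Y_2^n)-I(W_1;Y_2^n|W_2)\ge I(W_1;Y_2^n)+I(Y_1^n;W_2)-nI(Y_1;Y_2).
\]
The conditional variance of $Y_2$ given $Y_1$ is $w$, so $Y_2^n$ can be estimated from $W_1$ with distortion at most $w+d$. Hence $\frac1nI(W_1;Y_2^n)\ge I(Y_1;Y_2)-\frac12\ln(1+d/w)$. The same bound holds for $\frac1nI(Y_1^n;W_2)$.

(c) Fix $t\ge0$ and let $\gamma(A)=\Gamma(A,t,1)-\frac12\ln A$. This function is bounded below by (b). It is bounded above for $A\ge1$, as independent additive Gaussian noises show.

Let $A'>A$, and let $B$ have $n$ i.i.d.\ $\mathcal N(0,A'-A)$ entries, independent of the sources. The pair $(Y_1^n+B,Y_2^n+B)$ has parameters $A'$ and $t$. Apply to it any channels admissible for $\Gamma(A',t,1)$, with outputs $W_i$. The estimates $W_i-B$ of $Y_i^n$ have distortion at most $1$. By (a),
\[
n\Gamma(A,t,1)\le I(W_1;W_2|B)=I(W_1;W_2)+I(B;W_1,W_2)-I(B;W_1)-I(B;W_2).
\]
Data processing gives $I(B;W_1,W_2)\le I(B;Y_0^n+B)=\frac n2\ln(A'/A)$. Since $\rms{W_i-B}\le\sqrt{A+t/4}+1$, we also have
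\[
I(B;W_i)\ge\frac n2\ln\frac{A'-A}{(\sqrt{A+t/4}+1)^2}.
\]
It follows that
\[
\gamma(A)\le\gamma(A')+\ln\frac{A'}{A'-A}+\ln\frac{(\sqrt{A+t/4}+1)^2}A .
\]
Letting $A'\to\infty$ and then $A\to\infty$ shows that $\limsup\gamma\le\liminf\gamma$. Thus the limit (\ref{gdef}) exists.

The function $\Gamma$ is invariant under a common scaling of its three arguments. Hence, as $A\to\infty$, the convex functions $d\mapsto\Gamma(A,1,d)-\frac12\ln A$ converge pointwise on $(0,\infty)$ to $-\frac12\ln(1+2d)-g(1/d)$. By convexity the limit is continuous and the convergence is locally uniform. One more scaling gives the last assertion.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:lift}]
Put $Z=Y_1-Y_2$ and $\Phi_i=\omega Y_i+\Theta$. The phase $\Phi_1$ is uniform and independent of $(Y_0,Y_1,Y_2)$. Hence $(\Phi_1,Z,N_1,N_2)$ has the law used to define $J(\nu)$, and $Y_0$ is independent of $(Y_1-Y_0,\Phi_1,Z,N_1,N_2)$. We have $V=W_1-W_2$ and $\Omega=\omega W_1+\Theta$. The map $(W_1,W_2,\Theta)\mapsto(W_1,V,\Omega)$ is a measure-preserving bijection. Therefore
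\[
h(W_1,W_2|\Theta)=h(W_1,V,\Omega)-\ln2\pi=J(\nu)+h(W_1|V,\Omega)\ge J(\nu)+h(Y_0),
\]
where the last step conditions further on $(Y_1-Y_0,\Phi_1,Z,N_1,N_2)$. Together with $h(W_i|\Theta)\le h(W_i)$, this proves the lemma.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' {\it IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{Berger} T. Berger, ``Multiterminal source coding,'' in {\it The Information Theory Approach to Communications}, G. Longo, Ed. Springer, 1978.

\bibitem{Tung} S.-Y. Tung, ``Multiterminal source coding,'' Ph.D. dissertation, Cornell University, 1978.

\bibitem{Oohama} Y. Oohama, ``Gaussian multiterminal source coding,'' {\it IEEE Trans. Inf. Theory}, vol.~43, no.~6, pp.~1912--1923, 1997.

\bibitem{WTV} A. B. Wagner, S. Tavildar, and P. Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' {\it IEEE Trans. Inf. Theory}, vol.~54, no.~5, pp.~1938--1961, 2008.

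\bibitem{Ishwar} P. Ishwar, R. Puri, K. Ramchandran, and S. S. Pradhan, ``On rate-constrained distributed estimation in unreliable sensor networks,'' {\it IEEE J. Sel. Areas Commun.}, vol.~23, no.~4, pp.~765--775, 2005.

\bibitem{CB} J. Chen and T. Berger, ``Robust distributed source coding,'' {\it IEEE Trans. Inf. Theory}, vol.~54, no.~8, pp.~3385--3398, 2008.

\bibitem{Ozarow} L. Ozarow, ``On a source-coding problem with two channels and three receivers,'' {\it Bell Syst. Tech. J.}, vol.~59, no.~10, pp.~1909--1921, 1980.

\bibitem{WV} H. Wang and P. Viswanath, ``Vector Gaussian multiple description with individual and central receivers,'' {\it IEEE Trans. Inf. Theory}, vol.~53, no.~6, pp.~2133--2153, 2007.

\bibitem{Chen09} J. Chen, ``Rate region of Gaussian multiple description coding with individual and central distortion constraints,'' {\it IEEE Trans. Inf. Theory}, vol.~55, no.~9, pp.~3991--4005, 2009.

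\bibitem{Zamir} R. Zamir, ``Gaussian codes and Shannon bounds for multiple descriptions,'' {\it IEEE Trans. Inf. Theory}, vol.~45, no.~7, pp.~2629--2636, 1999.

\bibitem{EDC} D. Elzouki, S. Dumitrescu, and J. Chen, ``Lattice-based robust distributed source coding,'' {\it IEEE Trans. Inf. Theory}, vol.~65, no.~3, pp.~1764--1781, 2019; arXiv:1810.01567.

\bibitem{DEC} S. Dumitrescu, D. Elzouki, and J. Chen, ``Lattice-based robust distributed source coding for three correlated sources,'' {\it IEEE Trans. Commun.}, vol.~68, no.~7, pp.~4089--4103, 2020.

\bibitem{SP} F. Shirani and S. S. Pradhan, ``Finite block-length gains in distributed source coding,'' in {\it Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{Pad} A. Padakandla, ``Communicating correlated sources over MAC and interference channels I: Separation-based schemes,'' arXiv:1601.07091.

\bibitem{VSS} V. A. Vaishampayan, N. J. A. Sloane, and S. D. Servetto, ``Multiple-description vector quantization with lattice codebooks: Design and analysis,'' {\it IEEE Trans. Inf. Theory}, vol.~47, no.~5, pp.~1718--1734, 2001.

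\bibitem{EGC} A. El Gamal and T. M. Cover, ``Achievable rates for multiple descriptions,'' {\it IEEE Trans. Inf. Theory}, vol.~28, no.~6, pp.~851--857, 1982.

\bibitem{CTBH} J. Chen, C. Tian, T. Berger, and S. S. Hemami, ``Multiple description quantization via Gram--Schmidt orthogonalization,'' {\it IEEE Trans. Inf. Theory}, vol.~52, no.~12, pp.~5197--5217, 2006.

\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' {\it IEEE Trans. Inf. Theory}, vol.~58, no.~2, pp.~721--733, 2012.

\bibitem{Liu} J. Liu, ``Stability of the Gaussian stationary point in the Han--Kobayashi region for Z-interference channels,'' arXiv:2209.00163.

\bibitem{LZ} T. Linder and R. Zamir, ``On the asymptotic tightness of the Shannon lower bound,'' {\it IEEE Trans. Inf. Theory}, vol.~40, no.~6, pp.~2026--2031, 1994.

\bibitem{Cover} T. M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for ergodic sources,'' {\it IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~226--228, 1975.

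\bibitem{EGK} A. El Gamal and Y.-H. Kim, {\it Network Information Theory}. Cambridge University Press, 2011.

\bibitem{Costa} M. H. M. Costa, ``A new entropy power inequality,'' {\it IEEE Trans. Inf. Theory}, vol.~31, no.~6, pp.~751--760, 1985.

\end{thebibliography}

\end{document}
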